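\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Dt}{\partial_t}
\newcommand{\Nx}{\partial_x}
\newcommand{\Dx}{\partial_x^2}
\newcommand{\eb}{\varepsilon}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Inertial manifolds on the circle]{Inertial manifolds for
reaction-diffusion-advection systems on the circle: short proofs of
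existence and non-existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kostianko and Zelik proved that a scalar reaction-diffusion-advection
equation on the circle has an inertial manifold, whereas a system of such
equations may have none. We give short proofs of both theorems. In the
scalar case, a gauge transform commuting with translations and a moving
frame reduce the problem to one satisfying the classical spectral gap
condition. In the vector case, the counterexample comes from an explicit
unitary conjugation of a diagonal equation, and it needs seven real
components instead of eight.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We are concerned with inertial manifolds (IMs) for the
reaction-diffusion-advection (RDA) system
\begin{equation}\label{main}
\Dt u-\Dx u+u+f(u)\Nx u+g(u)=0,\qquad x\in\T:=\R/2\pi\Z .
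\end{equation}
The unknown $u$ takes values in $\R^m$, the matrix $f$ and the vector $g$
are of class $C_0^\infty$, and the phase space is $\Phi:=H^1(\T;\R^m)$.

The classical theory \cite{FST,CL,Mik,Zel} deals with equations
$\Dt u+Au=F(u)$. For $A:=1-\Dx$ and a globally Lipschitz map
$F:H^1\to H^{1-\beta}$, it gives an IM as soon as the gap $2N+1$ between
the eigenvalues $N^2+1$ and $(N+1)^2+1$ exceeds $CLN^\beta$, where $L$ is
the Lipschitz constant. If $\beta<1$, this holds for all large $N$. The
advection term in \eqref{main} has $\beta=1$, and then the condition
requires $L$ to be small.

One way around this is to change variables. Vukadinovic \cite{Vuk} used the
Cole--Hopf transform for equations of Burgers type. Kostianko and Zelik
treated general RDA equations by a substitution $u=aw$, first with
Dirichlet and Neumann boundary conditions \cite{KZI} and then with periodic
ones \cite{KZII}. In \cite{KZII} the factor $a$ is computed from a Fourier
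truncation of $u$, because otherwise each of $\Dt a$ and $\Dx a$ costs a
full derivative. The new equation contains a small first order term and a
drift $\Theta(w)\Nx w$ which is not small. The drift is handled by
invariant cones and an additional cut-off of Mallet-Paret--Sell type
\cite{MPS}. Recently Kukavica \cite{Kuk26} obtained Lipschitz IMs for the
wider class $\Dt u-\Dx u+f(x,u,\Nx u)=0$. His proof rests on the zero
number theorem, compactness arguments, bounds for Dirichlet quotients and
invariance of domain.

Our aim is to prove the two main theorems of \cite{KZII} with none of this
machinery. The first one concerns a single equation.

\begin{theorem}\label{Th1}
Let $m=1$ and $f,g\in C_0^\infty(\R)$. There is a
$C^\infty$-diffeomorphism $W$ of $\Phi$, Lipschitz on bounded sets together
with its inverse, with the following property. The equation for $w=W(u)$,
cut off outside an arbitrarily large ball, has an IM of dimension $2N+1$
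for every sufficiently large $N$. This manifold is of class $C^{1+\eb}$ for
some $\eb=\eb(N)>0$, and it contains the image under $W$ of the global
attractor of \eqref{main}.
\end{theorem}

We keep the substitution $u=aw$ and make two observations about it. First,
the truncation is unnecessary. The derivatives $\Dt a$ and $\Dx a$ enter
only through $\Dt a-\Dx a$, where the worst terms cancel, and what remains
has $\beta=3/4$. Second, if $\log a$ is normalized by its mean rather than
by its value at a point, the substitution commutes with translations. The
drift then merely moves solutions along the orbits of a symmetry group, and
it disappears in a moving frame. So the classical theory applies.

Both devices have antecedents. The gauge with a zero-mean primitive,
followed by a translation, is Herr's periodic version \cite{Herr} of the
Hayashi--Ozawa transform \cite{HO} for the derivative Schr\"odinger
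equation. Removing a drift by a solution-dependent translation is familiar
from KdV equations \cite{Sta} and from equivariant dynamics \cite{Kru}. A
linear gauge was applied to differences of solutions of parabolic equations
in \cite{Kuk03}.

The second theorem shows that systems behave differently. In \cite{KZII} it
is proved with $m=8$.

\begin{theorem}\label{Th2}
For every $m\ge7$ there are $f\in C_0^\infty(\R^m,\mathcal L(\R^m,\R^m))$
and $g\in C_0^\infty(\R^m,\R^m)$ such that the global attractor $\cA$ of
\eqref{main} lies in no finite-dimensional Lipschitz submanifold of $\Phi$,
and in particular in no IM. The dynamics on $\cA$ has no Lipschitz inertial
form. Moreover, $\cA$ contains a periodic trajectory $u_1$ and a trajectory
$u_2$ such that
\begin{equation}\label{fast}
0<\|u_1(t)-u_2(t)\|_\Phi\le Ce^{-t^3/4},\qquad t\ge0 .
\end{equation}
\end{theorem}

The underlying mechanism is that of \cite{EKZ,KZII}: a time-periodic linear
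equation whose period map is a weighted shift (compare \cite{Kuch}) is made
autonomous by adding equations that generate its coefficients. We obtain
the linear equation from a single conjugation instead of a succession of
tuned rotations. We also write down $u_2$ explicitly. This makes the
absence of a manifold evident, so Romanov's criteria \cite{Rom}, on which
\cite{KZII} relies, are not needed.

Section~\ref{s2} introduces the map $W$, and Section~\ref{s3} gives the
equation for $w$. Theorem~\ref{Th1} is proved in Section~\ref{s4} and
Theorem~\ref{Th2} in Section~\ref{s5}. Section~\ref{s6} comments on the
scope of the arguments. Apart from textbook functional analysis, we use
only the local theory of semilinear parabolic equations and the standard
existence theorem for attractors \cite{Hen,Tem}.

\section{Scalar case: a global change of variables}\label{s2}

Throughout the paper $H^s:=D(A^{s/2})$, the symbol $\|\cdot\|$ denotes the
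norm of $\Phi=H^1$, and $(\tau_sh)(x):=h(x-s)$. We write $\mean h$ for the
mean of $h$ over $\T$, and $Jh$ for the primitive of $h-\mean h$ with zero
mean. The operator $J$ commutes with $\Nx$ and $\tau_s$, and it is bounded
from $L^1$ to $W^{1,1}$ and from $C(\T)$ to $C^1(\T)$.

Call a map between Banach spaces \emph{regular} if it is $C^\infty$ and is
bounded on bounded sets, as is each of its derivatives. Bounded multilinear
maps, compositions of regular maps, and the operators $u\mapsto h(u)$ with
$h\in C^\infty(\R)$, acting in $C(\T)$ or in $\Phi$, are regular.

Let $m=1$. The change of variables is
\begin{equation}\label{W}
W(u):=e^{-\phi}u,\qquad \phi:=\tfrac12Jf(u).
\end{equation}
To invert it we must recover $\phi$ from $w=W(u)$, that is, solve
\begin{equation}\label{phi}
\phi=\tfrac12Jf(e^\phi w).
\end{equation}

\begin{lemma}\label{Lker}
If $b,\psi\in C(\T)$ and $\psi=J(b\psi)$, then $\psi=0$.
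\end{lemma}

\begin{proof}
We have $\psi'=b\psi-d$ with a constant $d$. Since $\mean\psi=0$, the
function $\psi$ vanishes at some $x_0$, and therefore
\[
\psi(x)=-d\int_{x_0}^x\exp\Big(\int_y^xb\Big)\,dy .
\]
Taking $x=x_0+2\pi$ gives $d=0$.
\end{proof}

\begin{theorem}\label{Thdiff}
The map $W$ is a bijection of $\Phi$ commuting with all $\tau_s$. Both $W$
and $W^{-1}$ are regular.
\end{theorem}

\begin{proof}
Let $w\in C(\T)$. The right-hand side of \eqref{phi} is a continuous map of
$\phi\in C(\T)$ whose range is bounded in $C^1(\T)$. By Schauder's theorem,
\eqref{phi} has a solution. By the mean value formula, the difference of
two solutions satisfies $\psi=J(b\psi)$ with a continuous $b$, so it
vanishes by Lemma~\ref{Lker}. Denote the unique solution by $\Psi(w)$.

The linearization of \eqref{phi} in $\phi$ has the form
$\psi\mapsto\psi-J(b\psi)$. It is a compact perturbation of the identity in
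$C(\T)$ and is injective by Lemma~\ref{Lker}, hence invertible. By the
implicit function theorem $\Psi$ is a $C^\infty$-map from $C(\T)$ to
$C(\T)$, and then by \eqref{phi} to $C^1(\T)$. Bounded subsets of $\Phi$
are precompact in $C(\T)$, so $\Psi:\Phi\to C^1(\T)$ is regular. Thus
$W^{-1}(w)=e^{\Psi(w)}w$ is regular. The assertions about $W$ itself are
clear from \eqref{W}.
\end{proof}

\section{Scalar case: the equation in the new variable}\label{s3}

We first recall why \eqref{main} is dissipative, for any $m$. Its
nonlinearity maps $\Phi$ to $L^2$ and is Lipschitz on balls. Hence
solutions in $C([0,T],\Phi)$ exist locally and are unique, and they are
smooth for $t>0$. Since $f$ and $g$ have compact support, multiplication of
\eqref{main} by $u$ and by $Au$ gives
\[
\frac d{dt}\|u\|_{L^2}^2+\|u\|^2\le C,\qquad
\frac d{dt}\|u\|^2+\|u\|_{H^2}^2\le C(1+\|u\|^2).
\]
Adding a large multiple of the first inequality to the second, we get
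$\|u(t)\|\le Ce^{-\alpha t}\|u(0)\|+C$ with $\alpha>0$. So solutions are
global, and there is a bounded, positively invariant absorbing set $\cB$.
By parabolic smoothing there is a global attractor $\cA\subset\cB$. It is
the union of all trajectories that are defined and bounded in $\Phi$ for
$t\in\R$.

Now let $m=1$ again.

\begin{lemma}\label{Leq}
If $u$ solves \eqref{main}, then $w=W(u)$ solves
\begin{equation}\label{eqw}
\Dt w+Aw+\mean{f(u)}\Nx w=G(w),\qquad u=W^{-1}(w),
\end{equation}
where $G:\Phi\to H^{1/4}$ is regular and commutes with all $\tau_s$.
\end{lemma}

\begin{proof}
Put $u=e^\phi w$ in \eqref{main} and divide by $e^\phi$. The result is
\begin{multline*}
\Dt w+Aw+\big(f(u)-2\Nx\phi\big)\Nx w\\
=-w\,(\Dt-\Dx)\phi-w\,\Nx\phi\,\big(f(u)-\Nx\phi\big)-e^{-\phi}g(u).
\end{multline*}
Here $2\Nx\phi=f(u)-\mean{f(u)}$, which gives the left-hand side of
\eqref{eqw}. The main point is that, by the chain rule and \eqref{main},
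\[
(\Dt-\Dx)\phi=\tfrac12J\big[f'(u)(\Dt u-\Dx u)-f''(u)(\Nx u)^2\big]
=-\tfrac12Jh(u),
\]
where the expression
\[
h(u):=f'(u)\big(u+f(u)\Nx u+g(u)\big)+f''(u)(\Nx u)^2
\]
contains no second derivatives. Thus \eqref{eqw} holds with
\[
G(w):=\tfrac12w\,Jh(u)-\tfrac14w\,\big(f(u)^2-\mean{f(u)}^2\big)
-e^{-\phi}g(u).
\]
The map $h:\Phi\to L^1$ is regular, $J$ maps $L^1$ to $W^{1,1}$, and
$W^{1,1}$ is a Banach algebra containing $\Phi$. By Theorem~\ref{Thdiff},
$G:\Phi\to W^{1,1}$ is regular. The Fourier coefficients of a function in
$W^{1,1}$ are $O(1/|n|)$, so $W^{1,1}$ embeds in $H^{1/4}$. Finally, every
operation in the formula for $G$ commutes with translations.
\end{proof}

Take any $R$ such that $\|W(u)\|\le R/2$ on $\cB$, and a function
$\theta\in C_0^\infty(\R)$ equal to $1$ on $[0,R^2]$. Set
\[
\cG(w):=\theta(\|w\|^2)\,G(w),\qquad
\Theta(w):=\theta(\|w\|^2)\,\mean{f(W^{-1}(w))}.
\]
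The cut-off equation of Theorem~\ref{Th1} is
\begin{equation}\label{cut}
\Dt w+Aw+\Theta(w)\Nx w=\cG(w).
\end{equation}
It coincides with \eqref{eqw} for $\|w\|\le R$, so $W$ conjugates
\eqref{main} on $\cB$ to \eqref{cut} on $W(\cB)$. The maps
$\cG:\Phi\to H^{1/4}$ and $\Theta:\Phi\to\R$ have bounded support and
bounded derivatives of all orders. In particular, \eqref{cut} is globally
well posed in $\Phi$. Moreover,
\begin{equation}\label{sym}
\cG(\tau_sw)=\tau_s\cG(w),\qquad\Theta(\tau_sw)=\Theta(w).
\end{equation}
This symmetry lets us drop the drift and consider
\begin{equation}\label{free}
\Dt z+Az=\cG(z).
\end{equation}

\begin{lemma}\label{Lframe}
If $z$ solves \eqref{free} on a time interval and $s'(t)=\Theta(z(t))$,
then $w(t):=\tau_{s(t)}z(t)$ solves \eqref{cut} on that interval.
\end{lemma}

\begin{proof}
We have $\Dt w=\tau_s\Dt z-s'\Nx w$. Now use \eqref{sym}.
\end{proof}

\section{Scalar case: construction of the manifold}\label{s4}

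Let $P_N$ be the projector onto the Fourier modes $|n|\le N$, and let
$Q_N:=1-P_N$. We use the same notion of IM as \cite{KZII}.

\begin{definition}
A set $\cM\subset\Phi$ is an IM of dimension $2N+1$ for \eqref{cut} if it
is strictly invariant, is the graph of a globally Lipschitz map
$M:P_N\Phi\to Q_N\Phi$, and has the exponential tracking property. The last
condition means that there are $C,\gamma>0$ such that every solution
$w(t)$, $t\ge0$, has a companion solution $\bar w(t)\in\cM$, $t\in\R$, with
\[
\|w(t)-\bar w(t)\|\le Ce^{-\gamma t}\|w(0)-\bar w(0)\|,\qquad t\ge0 .
\]
\end{definition}

Equation \eqref{free} has $\beta=3/4$, so the spectral gap theorem applies
to it. The next proposition is that theorem in the form we need. Its proof
is the usual Perron argument \cite{CL,Mik,Zel} and is included only for
completeness. Put
\[
\lambda:=N^2+1,\qquad\delta:=N+\tfrac12,\qquad\gamma:=\lambda+\delta,
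\]
so that $\gamma$ is the midpoint of the gap $(\lambda,\lambda+2\delta)$ in
the spectrum of $A$. For an interval $I$, let $X_\gamma(I)$ be the space of
$\Phi$-valued functions with finite norm
$\operatorname{ess\,sup}_{t\in I}e^{\gamma t}\|z(t)\|$. From now on
constants may depend on $N$.

\begin{proposition}\label{Pgap}
Let $N$ be sufficiently large, and let $\cM$ be the set of values $z(0)$ of
solutions $z\in X_\gamma(\R_-)$ of \eqref{free}. Then $\cM$ is the graph of
a globally Lipschitz map $M:P_N\Phi\to Q_N\Phi$ of class $C^{1+\eb}$. For
every solution $z(t)$, $t\ge0$, of \eqref{free} there is a solution
$\bar z(t)\in\cM$, $t\in\R$, such that
\begin{align}
\|z(t)-\bar z(t)\|&\le Ce^{-\gamma t}\dist(z(0),\cM),&&t\ge0,
\label{track}\\
\|\bar z(t)\|_{H^2}&\le Ce^{\lambda(r-t)}(1+\|\bar z(r)\|),&&t\le r.
\label{back}
\end{align}
\end{proposition}

\begin{proof}
Let $K(t):=e^{-At}Q_N$ for $t>0$ and $K(t):=-e^{-At}P_N$ for $t<0$. By the
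spectral theorem,
\[
e^{\gamma t}\|K(t)\|_{H^{1/4}\to\Phi}
\le\big((\lambda+2\delta)^{3/8}+|t|^{-3/8}\big)e^{-\delta|t|}.
\]
The integral of the right-hand side over $\R$ is $O(N^{-1/4})$. Hence, if
$L$ is the Lipschitz constant of $\cG$ and $N$ is large,
\begin{equation}\label{small}
L\int_\R e^{\nu t}\|K(t)\|_{H^{1/4}\to\Phi}\,dt\le\tfrac12
\end{equation}
both for $\nu=\gamma$ and for $\nu=(1+\eb)\gamma$ with some small $\eb>0$.

\emph{Step 1. The graph.} By variation of constants, a function
$z\in X_\gamma((-\infty,r])$ solves \eqref{free} with $P_Nz(r)=p$ if and
only if
\begin{equation}\label{perron}
z(t)=e^{A(r-t)}p+\int_{-\infty}^rK(t-\sigma)\cG(z(\sigma))\,d\sigma,
\qquad t\le r .
\end{equation}
Take $r=0$. By \eqref{small}, the right-hand side is a contraction in
$X_\gamma(\R_-)$, and its fixed point $z_p$ is a Lipschitz function of $p$.
So $\cM$ is the graph of $M(p):=Q_Nz_p(0)$.

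\emph{Step 2. Smoothness.} Let $\zeta\in X_\gamma(\R_-)$ solve the
linearization of \eqref{perron} at $z_p$ with datum $k\in P_N\Phi$. Then
$\xi:=z_{p+k}-z_p-\zeta$ satisfies $\xi=K*(\cG'(z_p)\xi+\omega)$ on $\R_-$,
where
\[
\|\omega(t)\|_{H^{1/4}}\le C\|z_{p+k}(t)-z_p(t)\|^{1+\eb}
\le C\|k\|^{1+\eb}e^{-(1+\eb)\gamma t}.
\]
Now \eqref{small} with $\nu=(1+\eb)\gamma$ gives
$\|\xi(0)\|\le C\|k\|^{1+\eb}$, uniformly in $p$. Hence $M\in C^{1+\eb}$.

\emph{Step 3. Tracking.} Extend the given solution $z$ to $t<0$ by $z_p$
with $p=P_Nz(0)$. At $t=0$ the extension jumps by $q:=Q_Nz(0)-M(p)$, and
$\|q\|\le C\dist(z(0),\cM)$ because $M$ is Lipschitz. By \eqref{small}, the
equation
\[
v=-K(\cdot)q+K*\big(\cG(z+v)-\cG(z)\big)
\]
has a solution $v\in X_\gamma(\R)$ of norm at most $2\|q\|$. The function
$\bar z:=z+v$ has no jump, solves \eqref{free} on $\R$, and belongs to
$X_\gamma(\R_-)$. So it stays in $\cM$ and satisfies \eqref{track}.
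Finally, \eqref{back} follows from \eqref{perron}. Indeed, $\cG$ is bounded
in $H^{1/4}$, and $\|K(t)\|_{H^{1/4}\to H^2}$ is at most
$Ct^{-7/8}e^{-t/2}$ for $t>0$ and $Ce^{\lambda|t|}$ for $t<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th1}]
We show that the same set $\cM$ is an IM for \eqref{cut}. By its
definition, $\cM$ is a union of complete trajectories of \eqref{free}. By
\eqref{sym}, it is invariant under the isometries $\tau_s$.
Lemma~\ref{Lframe} then shows that $\cM$ is a union of complete
trajectories of \eqref{cut}, that is, it is strictly invariant.

Let $w$ solve \eqref{cut} and put $d:=\dist(w(0),\cM)$. By
Lemma~\ref{Lframe} and uniqueness, $w=\tau_sz$, where $z$ solves
\eqref{free} with $z(0)=w(0)$ and $s(t)=\int_0^t\Theta(z(r))\,dr$. Take
$\bar z$ from Proposition~\ref{Pgap}. Let $\bar s$ be the primitive of
$\Theta(\bar z)$ for which
\[
\bar s(t)-s(t)=\int_t^\infty\big(\Theta(z(r))-\Theta(\bar z(r))\big)\,dr,
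\qquad t\ge0;
\]
the integral converges by \eqref{track}. Then $\bar w:=\tau_{\bar s}\bar z$
is a complete trajectory of \eqref{cut} in $\cM$, and
\[
\|w(t)-\bar w(t)\|\le\|z(t)-\bar z(t)\|
+|s(t)-\bar s(t)|\,\|\bar z(t)\|_{H^2}.
\]
The function $\Theta$ is bounded, and $z\mapsto(1+\|z\|)\Theta(z)$ is
globally Lipschitz because $\Theta$ has bounded support. Consequently,
\[
(1+\|\bar z\|)\,|\Theta(z)-\Theta(\bar z)|\le C\|z-\bar z\|.
\]
Combining this with \eqref{back} and \eqref{track}, and using
$\gamma>\lambda$, we obtain
\[
|s(t)-\bar s(t)|\,\|\bar z(t)\|_{H^2}
\le C\int_t^\infty e^{\lambda(r-t)}\|z(r)-\bar z(r)\|\,dr
\le Cde^{-\gamma t}.
\]
Therefore
\[
\|w(t)-\bar w(t)\|\le Cde^{-\gamma t}
\le Ce^{-\gamma t}\|w(0)-\bar w(0)\|,
\]
and $\cM$ is an IM. For a bounded complete trajectory, the same estimate
gives $\dist(w(0),\cM)\le Ce^{-\gamma t}\dist(w(-t),\cM)\to0$ as
$t\to\infty$. Hence $W(\cA)\subset\cM$.
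\end{proof}

\section{Vector case: a system without an inertial manifold}\label{s5}

We begin with a linear system for $v(t,x)\in\C^2$. Let $e_1:=(1,0)^T$.

\begin{theorem}\label{Thlin}
There are smooth complex $2\times2$ matrices $b(t,x)$ and $c(t,x)$,
$1$-periodic in $t$ and $2\pi$-periodic in $x$, such that every solution of
\begin{equation}\label{lin}
\Dt v=\Dx v+b(t,x)\Nx v+c(t,x)v
\end{equation}
satisfies, for $t\ge0$,
\begin{equation}\label{dec}
\|v(t)\|_{L^2}\le e^{-t^3/12}\|v(0)\|_{L^2},\qquad
\|v(t)\|\le C(1+t)e^{-t^3/12}\|v(0)\|.
\end{equation}
\end{theorem}

\begin{proof}
Let $\Sigma:=\diag(1,-1)$ and consider
\begin{equation}\label{shear}
\Dt V=(\Nx+it\Sigma)^2V .
\end{equation}
Between times $0$ and $t$, the $n$th Fourier coefficients of the two
components of $V$ are multiplied by $\exp(-\int_0^t(n\pm s)^2\,ds)$. Since
\[
\int_0^t(n\pm s)^2\,ds=t\Big(n\pm\frac t2\Big)^2+\frac{t^3}{12},
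\]
the $L^2$ and $H^1$ norms of $V$ decrease at least by the factor
$e^{-t^3/12}$. This is Kelvin's familiar decay of a sheared wave. We make
the equation periodic in time by a unitary conjugation.

The loop $e^{ix\Sigma}$ is contractible in the unitary group, and we use
the standard homotopy from Whitehead's lemma. Let $D(x):=\diag(e^{ix},1)$.
Let $O(t)$ be the rotation matrix of a smoothly varying angle, equal to $0$
on $[0,\frac13]$ and to $\frac\pi2$ on $[\frac23,1]$. The unitary matrix
\[
E(t,x):=D(x)\,O(t)\,D(x)^{-1}O(t)^{-1},\qquad0\le t\le1,
\]
is the identity for $t\le\frac13$ and equals $e^{ix\Sigma}$ for
$t\ge\frac23$. So it extends smoothly to all $t\in\R$ by the rule
\begin{equation}\label{quasi}
E(t+1,x)=E(t,x)\,e^{ix\Sigma}.
\end{equation}
The substitution $v=EV$ turns \eqref{shear} into
\[
\Dt v=(\Nx+B)^2v+(\Dt E)E^{-1}v,\qquad
B:=itE\Sigma E^{-1}-(\Nx E)E^{-1}.
\]
This has the form \eqref{lin}. By \eqref{quasi}, the matrices
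$(\Dt E)E^{-1}$ and $E\Sigma E^{-1}$ are $1$-periodic, while
$(\Nx E)E^{-1}$ increases by $iE\Sigma E^{-1}$ over each period. Hence $B$
is $1$-periodic as well. Estimates \eqref{dec} follow, since $E$ is
unitary, $E(0,\cdot)$ is the identity, and
$\Nx v=E(\Nx+it\Sigma)V-Bv$ with $B$ bounded.
\end{proof}

In particular, $V=e^{-t^3/3}e_1$ gives the solution $e^{-t^3/3}E(t,x)e_1$
of \eqref{lin}. We shall place it on the attractor of an autonomous system.
The following notions are those of \cite{KZII}.

\begin{definition}
A set $\cM\subset\Phi$ is a \emph{finite-dimensional Lipschitz submanifold}
if, near each of its points $u_0$, it is a Lipschitz graph over the range
of a bounded projector $\cP$ of finite rank, which may depend on $u_0$.
Then, for some $L$,
\begin{equation}\label{graph}
\|u-u_0\|\le L\|\cP(u-u_0)\|\quad\text{for all $u\in\cM$ close to $u_0$}.
\end{equation}
A \emph{Lipschitz inertial form} is a bi-Lipschitz embedding
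$I:\cA\to\R^n$ that takes trajectories to solutions of an ODE with a
Lipschitz vector field on $I(\cA)$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{Th2}]
\emph{Step 1. A bounded complete trajectory.} Choose a smooth function
$\rho:\R\to(0,2)$ with $\rho'<0$ such that
\[
\rho(t)=2-e^t\ \text{ for }t\le-1,\qquad
\rho(t)=e^{-t^3/3}\ \text{ for }t\ge\tfrac14 .
\]
Then $\rho'=\kappa(\rho)$, where $\kappa:=\rho'\circ\rho^{-1}$. This
function equals $r-2$ near $r=2$, so it extends smoothly to $(0,\infty)$.
Define
\[
v_*(t,x):=\begin{cases}\rho(t)\,e_1,&t\le\frac13,\\
\rho(t)\,E(t,x)e_1,&t\ge0.\end{cases}
\]
The two formulas agree on the overlap, and $|v_*(t,x)|=\rho(t)$. The
function $v_*$ solves $\Dt v=\Dx v+\kappa(|v|)e_1$ for $t\le\frac13$, and
it solves \eqref{lin} for $t\ge\frac14$. Take a smooth $\chi$ with
$\chi(r)=0$ for $r\le\rho(\frac13)$ and $\chi(r)=1$ for
$r\ge\rho(\frac14)$. Then, for all $t\in\R$, both $v_*$ and $0$ solve
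\begin{equation}\label{blend}
\Dt v=\Dx v+\big(1-\chi(|v|)\big)(b\,\Nx v+c\,v)+\chi(|v|)\kappa(|v|)e_1 .
\end{equation}
The nonlinearity is smooth, because $\chi$ vanishes near zero.

\emph{Step 2. An autonomous system.} The map
\[
Y(t,x):=\big((2+\cos x)\cos2\pi t,\ (2+\cos x)\sin2\pi t,\ \sin x\big)
\]
embeds $(\R/\Z)\times\T$ in $\R^3$. So every smooth function on this torus
is the composition of $Y$ with a smooth function on $\R^3$. Write
accordingly $b=\tilde b(Y)$, $c=\tilde c(Y)$ and
$\Dt Y-\Dx Y=\tilde h(Y)$. Consider the system for
$u=(y,v)\in\R^3\times\C^2=\R^7$ which consists of
\[
\Dt y=\Dx y+\tilde h(y)
\]
and of \eqref{blend} with $\tilde b(y)$, $\tilde c(y)$ in place of $b$,
$c$. If $m>7$, add $m-7$ heat equations and set the extra components equal
to zero below. The system has the form \eqref{main} with smooth $f$ and
$g$. Multiply $f$ and $g$ by a $C_0^\infty$ function equal to $1$ for
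$|u|\le4$. Since $|Y|\le3$ and $|v_*|\le2$, the functions
\[
u_1:=(Y,0),\qquad u_2:=(Y,v_*)
\]
remain solutions for all $t\in\R$. The first is $1$-periodic. By
\eqref{quasi}, $\|v_*(t)\|\le C(1+t)\rho(t)$ for $t\ge0$, which proves
\eqref{fast}. Both trajectories are bounded in $\Phi$ for $t\in\R$, so they
lie in $\cA$.

\emph{Step 3. No finite-dimensional reduction.} Put $u_0:=u_1(0)$. By
\eqref{quasi}, for integers $k\ge1$,
\[
u_2(k)-u_0=e^{-k^3/3}\,(0,e^{ikx}e_1).
\]
These vectors tend to zero and are pairwise orthogonal in $\Phi$. After
normalization they converge weakly to zero. Hence
\[
\frac{\|\cP(u_2(k)-u_0)\|}{\|u_2(k)-u_0\|}\to0
\]
for every bounded operator $\cP$ of finite rank. So \eqref{graph} fails for
every set $\cM\supset\cA$, and no finite-dimensional Lipschitz submanifold
contains $\cA$.

If $I$ were a Lipschitz inertial form, Gronwall's inequality would give
$|I(u_1(t))-I(u_2(t))|\ge c_0e^{-Lt}$ for $t\ge0$, with some $c_0,L>0$.
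This contradicts \eqref{fast}.
\end{proof}

\begin{remark}
The cycle $u_1$ attracts an infinite-dimensional family of solutions faster
than any exponential. Let $v$ solve \eqref{lin} with $\|v(0)\|$ small. By
\eqref{dec}, $v$ stays in the region where $\chi=0$. So $(Y,v)$ solves the
nonlinear system, and it converges to $u_1$ at the rate given in
\eqref{dec}.
\end{remark}

\section{Concluding remarks}\label{s6}

\subsection{The role of translation invariance}
Lemma~\ref{Lframe} uses two features of the scalar equation \eqref{main}:
it does not depend explicitly on $x$, and there is only one drift speed to
remove. We therefore make no claim about the more general scalar equations
of \cite{Kuk26}, or about the special systems discussed in the last section
of \cite{KZII}, whose components drift at different speeds.

\subsection{Why the counterexample uses two complex components}
For a single complex component, \eqref{quasi} would read
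$E(t+1,x)=E(t,x)e^{ix}$. No continuous nonvanishing function satisfies
this, since the winding number of $E(t,\cdot)$ cannot change with $t$. With
two components the winding numbers $1$ and $-1$ cancel. We do not know the
smallest $m$ for which Theorem~\ref{Th2} holds.

\end{document}
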